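\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathcal{A}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZ}{\mathbb{Z}^2}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Newt}{Newt}

\title{Low complexity and periodicity by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B51 (primary), 68R15, 37B10}
\keywords{Nivat's Conjecture, block complexity, periodicity, annihilators}

\begin{document}

\begin{abstract}
Cyr and Kra proved that a finite coloring of $\ZZ$ with at most $3n$ patterns of size $n\times 3$ is periodic. We give a short, self-contained proof. The number of patterns is the dimension of a space of functions, and for an aperiodic coloring we bound this dimension from below using the affine functions and the translates of one quadratic function. The height plays no role, and so the argument proves Nivat's Conjecture for all rectangles, and more generally for all convex shapes.
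\end{abstract}

\maketitle

\section{Nivat's Conjecture in height $3$ and beyond}

\subsection{Background and the main theorem}

By a theorem of Morse and Hedlund~\cite{MH}, a bi-infinite word with at most $n$ factors of length $n$ is periodic. Nivat~\cite{nivat} proposed an analog in the plane. Given a finite alphabet $\A$ and a coloring $\eta\colon\ZZ\to\A$, write $P_\eta(n,k)$ for the number of different $n\times k$ blocks in $\eta$. A \emph{period} of $\eta$ is a nonzero $h\in\ZZ$ with $\eta(z+h)=\eta(z)$ for all $z$, and $\eta$ is \emph{periodic} if it has a period and \emph{aperiodic} otherwise. Nivat's Conjecture is that $P_\eta(n,k)\leq nk$ for a single pair $n,k$ forces $\eta$ to be periodic. Sander and Tijdeman~\cite{ST} settled the case $k=2$. Cyr and Kra proved periodicity under the bound $nk/2$ in~\cite{CK}, and then settled the case $k=3$:

\begin{theorem}[Cyr and Kra~\cite{CK3}]\label{th:main}
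Let $\A$ be finite and let $\eta\colon\ZZ\to\A$. If $P_\eta(n,3)\leq 3n$ for some $n\in\N$, then $\eta$ is periodic.
\end{theorem}

The purpose of this article is to give a simple proof of this theorem.

\subsection{Complexity of convex shapes}

For a finite nonempty set $\S\subset\ZZ$, let $P_\eta(\S)$ be the number of different patterns $(\eta(z+s))_{s\in\S}$ as $z$ ranges over $\ZZ$. We call $\S$ \emph{convex} if $\S=\conv(\S)\cap\ZZ$. Convexity is the only property of the $n\times3$ rectangle that we use, and so we prove the following statement, conjectured by Sander and Tijdeman~\cite{ST2}.

\begin{theorem}\label{th:convex}
Let $\A$ be finite and let $\eta\colon\ZZ\to\A$. If $P_\eta(\S)\leq|\S|$ for some finite, nonempty, convex $\S\subset\ZZ$, then $\eta$ is periodic.
\end{theorem}

\subsection{Translation to algebra}

We rename the letters so that $\A\subset\Z$, and call any function $f\colon\ZZ\to\C$ an \emph{array}. Setting $(T^uf)(z):=f(z+u)$ makes the ring of Laurent polynomials
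$$
\LL:=\C[T_1^{\pm1},T_2^{\pm1}],\qquad T^{(i,j)}:=T_1^iT_2^j,
$$
act on arrays. The \emph{annihilators} of $f$ form the ideal $\Ann(f):=\{p\in\LL\colon pf=0\}$. We say that $f$ is \emph{free} if $\Ann(f)=\{0\}$, meaning that its translates are linearly independent. Likewise, a bi-infinite sequence is \emph{free} if it satisfies no nontrivial linear recurrence with constant coefficients.

The arrays whose value at $z$ depends only on the $\S$-pattern of $\eta$ at $z$ form a vector space of dimension $P_\eta(\S)$. This space contains the $|\S|+1$ arrays $1$ and $T^s\eta$ for $s\in\S$, but these may satisfy linear relations. Every relation is a multiple of one polynomial $\phi$, and so the number of independent relations is at most the number of ways to place the Newton polygon of $\phi$ inside $\conv(\S)$. When $\eta$ is aperiodic, we construct a free array that can be computed from $\eta$ through this same polygon. Each placement then restores one dimension, and $P_\eta(\S)\geq|\S|+1$.

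\subsection{Relation to earlier work}

The proof in~\cite{CK3} studies the nonexpansive lines of the orbit closure of $\eta$. It builds generating and balanced sets, treats two and three nonexpansive lines separately, and relies on~\cite{BL,CK,ST}. Kari and Szabados~\cite{KS} introduced annihilators into the subject. The results of Section~\ref{sec:ann} that concern annihilators are theirs, as is the use of a common divisor of all annihilators to bound complexity; we include proofs. Combining annihilators with balanced sets, Szabados~\cite{Sz} proved the conjecture for sums of two periodic configurations, and Colle and Garibaldi~\cite{CG} reached height $4$.

The author also recalls two unrefereed proofs of the full conjecture announced in 2026, but has not been able to consult them. The attributions and descriptions that follow are from memory, and no step below depends on them. The first is an AI-assisted proof posted with a Lean formalization by B.~S.~Ho. It uses two points of the orbit closure that agree on a half-plane to pass to a smaller rectangle, argues by induction, and finishes with a separate theorem for two directions. The second, from Apex Intelligence, treats convex shapes. It reduces the problem to special ``star configurations'' (compare~\cite{CG}) and bounds their complexity by supplementing the affine functions with translates of a quadratic one. The idea of the count in Section~\ref{sec:count} comes from this second argument, and no priority is claimed for Theorem~\ref{th:convex}.

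Our contribution is Proposition~\ref{prop:free}, which gives a formula for the quadratic function in terms of $\eta$ itself, however many directions are involved. This removes the need for any reduction. We use no orbit closure, no half-planes, no periodic decomposition, no induction on the shape, and no earlier case of the conjecture.

\subsection{Conventions}

Throughout, $\eta\colon\ZZ\to\Z$ takes finitely many values, and hence so does $p\eta$ for every $p\in\LL$. The pointwise product of arrays is written $f\cdot g$. For $p=\sum_sp_sT^s$, we set $\supp(p):=\{s\colon p_s\neq0\}$, and the \emph{Newton polygon} of $p$ is $\Newt(p):=\conv(\supp(p))$. Polynomials are allowed negative exponents. The ring $\LL$ is a unique factorization domain. A vector $u\in\ZZ$ is \emph{primitive} if it belongs to a basis $u,u'$ of $\ZZ$. In this case $\LL=\C[T^{\pm u},T^{\pm u'}]$, and so $T^u-\alpha$ is irreducible for every $\alpha\neq0$.

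\section{Annihilators and their common divisor}\label{sec:ann}

\subsection{Elementary facts}

We begin with two standard lemmas.

\begin{lemma}\label{lem:laurent}
Let $p,q\in\LL$ be nonzero.
\begin{enumerate}
\item We have $\Newt(pq)=\Newt(p)+\Newt(q)$. In particular, if $u,v\in\ZZ$ are linearly independent and $\alpha\neq0$, then $T^u-\alpha$ divides no nonzero polynomial in $T^v$.
\item If $\Lambda\subseteq\ZZ$ is a subgroup of finite index, then $p$ has a nonzero multiple supported in $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the monomials by a real linear functional that is injective on $\ZZ$. The top term of $pq$ is the product of the top terms of $p$ and $q$, so the functional has the same maximum on $\Newt(pq)$ as on $\Newt(p)+\Newt(q)$. Such functionals are dense, and so the two polygons are equal. The Newton polygon of a nonzero multiple of $T^u-\alpha$ therefore contains a segment parallel to $u$, which gives the rest of (1).

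For (2), let $m$ be the index of $\Lambda$, and multiply together the polynomials $p(\zeta T_1,\omega T_2)$ over all pairs $\zeta,\omega$ of $m$-th roots of unity. The product is a nonzero multiple of $p$. It is invariant under each of these substitutions, and so it is supported in $m\ZZ\subseteq\Lambda$.
\end{proof}

\begin{lemma}\label{lem:recurrence}
Let $u\in\ZZ$ be nonzero. If an array $f$ takes finitely many values and is annihilated by a nonzero polynomial in $T^u$, then $T^{Nu}f=f$ for some $N\geq1$.
\end{lemma}

\begin{proof}
Assume that $f\neq0$. The sequences $(f(z+iu))_{i\in\Z}$ all satisfy one linear recurrence, of some order $d\geq1$, whose first and last coefficients are nonzero. Thus any block of $d$ consecutive terms determines such a sequence in both directions. If $f$ takes $m$ values, then two of any $m^d+1$ consecutive blocks agree, so each sequence has a period of at most $m^d$. Take $N=(m^d)!$.
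\end{proof}

\subsection{The greatest common divisor}

The next lemma is the only place where it matters that $\eta$ has integer values.

\begin{lemma}[Kari and Szabados~\cite{KS}]\label{lem:product}
If $\eta$ has a nonzero annihilator with integer coefficients, then it has an annihilator of the form $\prod_i(T^{h_i}-1)$ with every $h_i\neq0$.
\end{lemma}

\begin{proof}
Let $p=\sum_sp_sT^s$ be the given annihilator, multiplied by a monomial so that $p_0\neq0$. For $m\geq1$ set $p^{[m]}:=\sum_sp_sT^{ms}$. All values of $p^{[m]}\eta$ are bounded in absolute value by $M:=\max|\eta|\sum_s|p_s|$. Suppose that $p^{[m]}\eta=0$ and that $\ell>M$ is prime. Since $p^{[m\ell]}\equiv(p^{[m]})^\ell\pmod\ell$, the values of $p^{[m\ell]}\eta$ are divisible by $\ell$, and so they vanish. Therefore $p^{[m]}\eta=0$ whenever all prime factors of $m$ exceed $M$. In particular, this holds for $m=1+jr$, where $r:=M!$ and $j\geq0$.

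Expand $Q(t):=\prod_{s\in\supp(p)\setminus\{0\}}(T^{rs}-t)$ as $\sum_{j\geq0}Q_jt^j$ with $Q_j\in\LL$. Then $\eta$ is annihilated by
$$
\sum_jQ_j\,p^{[1+jr]}=\sum_sp_sT^s\,Q(T^{rs})=p_0\,Q(1)=p_0\prod_{s\in\supp(p)\setminus\{0\}}(T^{rs}-1).\qedhere
$$
\end{proof}

\begin{proposition}[compare~\cite{KS}]\label{prop:gcd}
Suppose that $\eta$ is aperiodic and has a nonzero annihilator with integer coefficients. Let $\phi\in\LL$ be a greatest common divisor of the elements of $\Ann(\eta)$.
\begin{enumerate}
\item For every primitive $u$, some nonzero polynomial in $T^u$ annihilates $\phi\eta$.
\item There are linearly independent primitive vectors $u,v$, roots of unity $\alpha,\beta$, and $\psi\in\LL$ such that $\phi=(T^u-\alpha)(T^v-\beta)\psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Complete $u$ to a basis $u,u'$ of $\ZZ$. The polynomials $p/\phi$ with $p\in\Ann(\eta)$ annihilate $\phi\eta$ and have no common factor in $\LL$. By Gauss's Lemma, they have no common factor in the principal ideal domain $\C(T^u)[T^{\pm u'}]$, and so $1$ is a finite combination of them with coefficients in that ring. Clearing denominators proves (1).

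By Lemma~\ref{lem:product}, $\phi$ divides a product of binomials $T^h-1$. Writing $h=mu$ with $u$ primitive and $m\geq1$, we have $T^h-1=\prod_{\alpha^m=1}(T^u-\alpha)$. Thus, up to a unit, $\phi$ is a product of irreducible factors of the form $T^u-\alpha$. If (2) fails, then up to a unit $\phi$ is a polynomial in $T^u$ for a single primitive $u$. By (1), some nonzero polynomial in $T^u$ then annihilates $\eta$, and Lemma~\ref{lem:recurrence} makes $\eta$ periodic, a contradiction.
\end{proof}

\section{A free array from two directions}

We now use the two factors found in Proposition~\ref{prop:gcd} to build a free array.

\begin{proposition}\label{prop:free}
Let $\eta$ and $\phi$ be as in Proposition~\ref{prop:gcd}. There is a free array $F$ such that $F(z)$ is a fixed function of the values $\eta(z+s)$ with $s\in\Newt(\phi)\cap\ZZ$.
\end{proposition}

\begin{proof}
Write $\phi=AB\psi$, where $A:=T^u-\alpha$ and $B:=T^v-\beta$ are given by Proposition~\ref{prop:gcd}(2). Set
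$$
\xi:=\psi\eta,\qquad\Lambda:=\Z u+\Z v,\qquad\Pi:=[0,1]u+[0,1]v.
$$
The subgroup $\Lambda$ has finite index in $\ZZ$, and each of its cosets meets the parallelogram $\Pi$. For a point $w\in\Pi\cap\ZZ$ to be chosen, define
$$
F:=(A\xi)\cdot(T^w\xi).
$$
Then $F(z)$ is computed from $\xi(z)$, $\xi(z+u)$ and $\xi(z+w)$. Since $\Pi+\Newt(\psi)=\Newt(\phi)$ by Lemma~\ref{lem:laurent}(1), the array $F$ depends on $\eta$ in the required way. It remains to choose $w$ so that $F$ is free.

\subsubsection*{Step 1: Reducing to a product of eigenfunctions}
Since $B(A\xi)=\phi\eta$, Proposition~\ref{prop:gcd}(1) shows that $A\xi$ is annihilated by a nonzero polynomial in $T^v$. Similarly, $B\xi$ is annihilated by a nonzero polynomial in $T^u$. By Lemma~\ref{lem:recurrence}, we can choose $N\geq1$ such that $\alpha^N=1$ and
$$
\Delta_vA\xi=\Delta_uB\xi=0,\quad\text{where }\Delta_u:=T^{Nu}-1\text{ and }\Delta_v:=T^{Nv}-1.
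$$
Set $f:=\Delta_v\xi$ and $g:=\Delta_uA\xi$. Then $Af=0$ and $Bg=0$, that is,
\begin{equation}\label{eq:eigen}
T^uf=\alpha f\quad\text{and}\quad T^vg=\beta g.
\end{equation}
Because $A\xi$ is invariant under $T^{Nv}$, we have $\Delta_vF=(A\xi)\cdot(T^wf)$. Because $\alpha^N=1$, the array $T^wf$ is invariant under $T^{Nu}$, and so
$$
G:=\Delta_u\Delta_vF=g\cdot(T^wf).
$$
Every annihilator of $F$ annihilates $G$, so it suffices to make $G$ free.

\subsubsection*{Step 2: Choosing $w$}
We claim that there exist $x,y\in\ZZ$ for which the sequences
\begin{equation}\label{eq:lines}
\bigl(g(x+iu)\bigr)_{i\in\Z}\quad\text{and}\quad\bigl(f(y+jv)\bigr)_{j\in\Z}\quad\text{are free.}
\end{equation}
Suppose that there is no such $y$. Choose one point $y$ in each coset of $\Lambda$, and multiply together the finitely many recurrences satisfied by the corresponding sequences. This gives a nonzero polynomial $q$ such that $q(T^v)f$ vanishes on each of the chosen lines $y+\Z v$, and hence everywhere by~\eqref{eq:eigen}. Thus $q(T^v)\Delta_v\psi$ annihilates $\eta$, and so it is divisible by $\phi=AB\psi$. It follows that $A$ divides $q(T^v)\Delta_v$, contradicting Lemma~\ref{lem:laurent}(1). In the same way, if there is no such $x$, then a nonzero polynomial $q(T^u)\Delta_uA\psi$ annihilates $\eta$. Then $B$ divides $q(T^u)\Delta_u$, which is again impossible. This proves the claim.

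By~\eqref{eq:eigen}, adding an element of $\Lambda$ to $y$ only shifts the second sequence in~\eqref{eq:lines} and multiplies it by a nonzero constant. We can therefore assume that $y-x\in\Pi$, and we take $w:=y-x$.

\subsubsection*{Step 3: Showing that $G$ is free}
By~\eqref{eq:eigen}, for all $i,j\in\Z$,
$$
G(x+iu+jv)=a_ib_j,\quad\text{where }a_i:=\alpha^ig(x+iu)\text{ and }b_j:=\beta^jf(y+jv).
$$
Multiplying a sequence by a nonzero geometric progression only rescales the coefficients of its recurrences, so $(a_i)$ and $(b_j)$ are free by~\eqref{eq:lines}. If $G$ is not free, then by Lemma~\ref{lem:laurent}(2) it has a nonzero annihilator of the form $\sum_{k,l}c_{kl}T^{ku+lv}$. Evaluating on $x+\Lambda$ gives
$$
\sum_k\Bigl(\sum_lc_{kl}\,b_{j+l}\Bigr)a_{i+k}=0\quad\text{for all }i,j\in\Z.
$$
Since $(a_i)$ is free, the inner sum vanishes for all $j$ and $k$. Since $(b_j)$ is free, every $c_{kl}$ vanishes, a contradiction.
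\end{proof}

\section{Completing the proof}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{th:convex}]
Suppose that $P_\eta(\S)\leq|\S|$ and that $\eta$ is aperiodic. Let $W$ be the space of arrays whose value at $z$ depends only on the pattern $(\eta(z+s))_{s\in\S}$. An element of $W$ is an arbitrary assignment of a number to each pattern that occurs, so $\dim W=P_\eta(\S)$.

The $|\S|+1$ arrays $1$ and $T^s\eta$, for $s\in\S$, lie in $W$ and so are linearly dependent. They are integer valued, and so there is a dependence with integer coefficients. In other words, some nonzero polynomial with integer coefficients sends $\eta$ to a constant array. Multiplying it by $T_1-1$ gives a nonzero polynomial $\theta$ with integer coefficients that annihilates both $\eta$ and the constants. Thus Propositions~\ref{prop:gcd} and~\ref{prop:free} apply, and provide $\phi$ and $F$.

Define the finite, possibly empty, set
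$$
\U:=\{z\in\ZZ\colon z+\Newt(\phi)\subseteq\conv(\S)\}.
$$
For $z\in\U$, convexity of $\S$ implies that every integer point of $z+\Newt(\phi)$ lies in $\S$, and so $T^zF\in W$. Writing $\LL_\S$ and $\LL_\U$ for the spaces of polynomials supported in $\S$ and in $\U$, we obtain a linear map
$$
\C\oplus\LL_\S\oplus\LL_\U\longrightarrow W,\qquad(\kappa,p,q)\longmapsto\kappa+p\eta+qF.
$$

Let $(\kappa,p,q)$ lie in the kernel. Applying $\theta$ gives $\theta qF=0$, and so $q=0$ because $F$ is free. Then $p\eta=-\kappa$ is constant, so $(T_1-1)p$ and $(T_2-1)p$ both annihilate $\eta$ and are divisible by $\phi$. Since $T_1-1$ and $T_2-1$ are coprime, $p=r\phi$ for some $r\in\LL$. If $r\neq0$, then Lemma~\ref{lem:laurent}(1) gives
$$
\Newt(r)+\Newt(\phi)=\Newt(p)\subseteq\conv(\S).
$$
So in all cases $r\in\LL_\U$. The triple $(\kappa,p,q)$ is determined by $r$, and hence the kernel has dimension at most $|\U|$. Therefore
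$$
P_\eta(\S)=\dim W\geq\bigl(1+|\S|+|\U|\bigr)-|\U|=|\S|+1,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Theorem~\ref{th:convex} to $\S=\{1,\dots,n\}\times\{1,2,3\}$.
\end{proof}

\section{Further directions}

Convexity is used once, to ensure that the translates of $F$ lie in $W$. It cannot be omitted: Cassaigne~\cite{C} gave counterexamples for shapes contained in a proper sublattice, and Khetan~\cite{Kh} gave one for a shape whose differences generate $\ZZ$. However, $F$ uses only the values of $\eta$ on three translates of $\supp(\psi)$, and it would be interesting to know which nonconvex shapes still contain enough copies of this set.

The bound $P_\eta(\S)\geq|\S|+1$ for aperiodic $\eta$ is attained by the indicator function of a point. When $\eta$ has a nonzero annihilator with integer coefficients and equality holds, the linear map in Section~\ref{sec:count} is onto. Every function of the $\S$-pattern is then an affine function plus a combination of translates of $F$. This may help to classify the aperiodic colorings with $P_\eta(\S)=|\S|+1$ for a given convex shape.

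\end{document}
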